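\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2cm]{geometry}
\usepackage{titlesec}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{1em}{}[.]
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rq}[Th]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\dr}{\,\mathrm{d}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\hv}{\widehat{v}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Ah}{A^{\mathrm{hom}}}

\title{A short proof of global existence and modified scattering for Vlasov--wave systems without the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

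\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bigorgne's stability theorem for relativistic Vlasov--wave systems without null structure. We do not commute with Lorentz vector fields, and we need neither sharp decay for momentum averages nor corrected characteristics to construct the solution. Instead, a single estimate for retarded integrals controls the gradient of the force field and, through a scaling identity, gives its sharp decay and its self-similar limit. The argument also shows that polynomial decay in the momentum is enough for global existence and scattering. Exponential decay is used only to obtain an algebraic rate of convergence.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the Cauchy problem, for $t\geq 0$ and $x,v\in\R^3$, for the systems
\begin{equation}\label{VW}
\begin{cases}
\partial_t f+\hv\cdot\nabla_x f+F\cdot\nabla_v f=0,\\
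\Box A_I=\rho_I[f],\qquad 1\leq I\leq K,
\end{cases}\tag{Vw--$\delta$}
\end{equation}
introduced in \cite{Big}. Here $\delta\in\{0,1\}$, $\jv=\sqrt{1+|v|^2}$ and $\hv=v/\jv$. The unknowns $f(t,x,v)$ and $A_I(t,x)$ are real valued, and they are coupled as follows.
\begin{itemize}
\item The force is $F=\sum_{I}\sum_{0\leq\mu\leq3}\mathsf q_I^\mu(v)\,\partial_\mu A_I$, where $\partial_0=\partial_t$, $\mathsf q_I^\mu=\jv^\delta Q_I^\mu(\hv)$, and the $Q_I^\mu$ are arbitrary $\R^3$-valued polynomials. In particular, $\nabla_v\cdot F$ need not vanish.
\item The sources are $\rho_I[f]=\int\mathsf r_I(v)f\dr v$, where $\mathsf r_I=\jv^{\delta'}R_I(\hv)$, $\delta'\leq\delta$, and the $R_I$ are arbitrary polynomials.
\item We take $\Box=\partial_t^2-\Delta$. The opposite convention only changes the sign of $R_I$.
\end{itemize}
The case $\delta=0$ contains the Vlasov--Maxwell system in the Lorenz gauge, and the case $\delta=1$ is modelled on the Einstein--Vlasov system. Our aim is to give a simpler proof of \cite[Theorem~1.4]{Big}.

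\subsection{Overview of the main issues}
The expected size of $\nabla_{t,x}A_I$ is $\langle t+|x|\rangle^{-1}\langle t-|x|\rangle^{-1}$. This leads to two difficulties.
\begin{enumerate}
\item[(i)] A particle of momentum $v$ can stay near the light cone for a time of order $\jv^2$. Without a null condition, the available bounds for $\nabla f$ then lose a factor which is exponential in a power of $\jv$.
\item[(ii)] Trajectories drift logarithmically away from straight lines. The elementary dispersive estimate therefore bounds $\int|f|\dr v$ by $t^{-3}$ only up to logarithms, whereas no loss is allowed for the force.
\end{enumerate}

\subsection{Previous works}
For the Vlasov--Maxwell system, the small data theory goes back to Glassey--Strauss \cite{GS87} and rests on their representation of the field \cite{GS86}. The support assumptions were weakened by Schaeffer \cite{Sc} and removed in \cite{dim3,Wang}. Large fields were treated by Wei--Yang \cite{WY} and by Bigorgne \cite{scat}. Modified scattering was obtained in \cite{scat,PBA}, and Breton \cite{Br} gave a short proof for compactly supported data. For the Vlasov--Poisson system, see \cite{IPWW,FOPW}.

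The only proof we know for \eqref{VW} is that of \cite{Big}. There, (i) is handled by exponential weights, and both equations are commuted with the Poincar\'e and scaling vector fields. To handle (ii), one first proves almost sharp decay. One then expands the spatial average of $f$, the sources and the fields, and builds from these expansions a time-dependent correction of the characteristics. This correction finally gives sharp decay for the momentum averages. None of these steps is needed below.

\subsection{Key ideas}
The main term of $\nabla_{t,x}A_I$ is a retarded integral $U=\cR[a,f]$, with a kernel $a(y,v)$ homogeneous of degree $-2$ in $y$. Our central estimate, Lemma~\ref{LemKey}, bounds the gradient of such integrals. We apply the Glassey--Strauss identity a second time outside a small ball around $y=0$, and we differentiate $f$ inside the ball. This is the mechanism of the logarithmic estimate of \cite{GS86}; see also \cite{BGP}. Here we let the radius of the ball be $e^{-2\jv^2}$. The exponential loss in (i) then enters only through its logarithm, which is a polynomial in $\jv$.

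To deal with (ii), let $S=t\partial_t+x\cdot\nabla_x$. The Vlasov equation can be written as
\begin{equation}\label{scaling}
(S+3)f=\nabla_x\cdot\big((x-t\hv)f\big)-tF\cdot\nabla_vf .
\end{equation}
Thus $(S+2)U$ is a gradient covered by the same lemma, plus a quadratic term. It decays almost one power of $t$ faster than $U$ inside the cone, so logarithmic losses are harmless. Integration along rays through the origin gives both the sharp decay of $U$ and the convergence of $t^2U(t,t\hv)$. Identity \eqref{scaling} is a relativistic analogue of the continuity equation in pseudo-conformal variables, used in \cite{FOPW} to prove convergence of the electric field for the Vlasov--Poisson system.

The remaining ingredients are adapted from earlier work. The bounds on the characteristics follow \cite[Section~2]{WY} and \cite[Section~3.1]{Big}. The square root gain in Lemma~\ref{LemODE} is an idea of \cite[Lemma~3.8]{Big}, for which we give a dyadic proof. The passage from the asymptotics of the force to modified scattering is the usual one \cite{IPWW,scat,Br}. All of these are proved in full here.

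\subsection{Notation}
We write $\partial=\nabla_{t,x}$ and
\[
\tau_+=1+t+|x|,\qquad \tau_-=1+\big|t-|x|\big|,\qquad \ell=\log(e+t),\qquad \w=\jv^2\langle x-t\hv\rangle .
\]
The symmetric matrix $H=\nabla_v\hv=\jv^{-1}(\mathrm{Id}-\hv\otimes\hv)$ has operator norm $\jv^{-1}$ and determinant $\jv^{-5}$, and $|\nabla_vH|\lesssim\jv^{-2}$. Implicit constants depend on the coefficients of the system. If $\delta=0$, they may also depend on the size of the fields, denoted below by $\Lambda$ or $M$. They never depend on $\varepsilon$. Bounds on derivatives of Lipschitz functions hold almost everywhere. By a solution we mean a pair $(f,A)$, with $f$ locally Lipschitz and $\partial A\in W^{1,\infty}([0,T]\times\R^3)$ for every $T$ in the interval of existence.

\subsection{Main result}
Let $0<\varepsilon\leq\Lambda$ and $\kappa>0$. We consider data such that
\begin{equation}\label{Hyp}
\langle x\rangle^{2+|\gamma|}\big|\partial_{t,x}^\gamma A_I(0,x)\big|\leq\Lambda\quad\text{for }|\gamma|\leq3,\qquad\qquad
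\langle x\rangle^8\jv^{64}\big(|f_0|+|\nabla_{x,v}f_0|\big)\leq\varepsilon,\tag{Hyp}
\end{equation}
where $\gamma$ contains at most one time derivative. For the algebraic rate only, we also assume
\begin{equation}\label{Exp}
\langle x\rangle^8\jv^{64}e^{B\sqrt\Lambda\,\jv^\sigma}|\nabla_{x,v}f_0|\leq\varepsilon,\qquad\qquad
\sigma=\tfrac12\ \text{ if }\delta=0,\qquad \sigma=1+\kappa\ \text{ if }\delta=1.\tag{Exp}
\end{equation}

\begin{Th}\label{Th}
Assume \eqref{Hyp}. If $\delta=0$, let $\Lambda$ be arbitrary and $\varepsilon\leq\varepsilon_0[\Lambda]$. If $\delta=1$, let $\Lambda\leq\Lambda_0[\kappa]$. Then \eqref{VW} has a unique solution with these data. It is global and has the following properties.
\begin{itemize}
\item The scalar fields satisfy
\begin{equation}\label{decay}
|A_I|+\tau_-|\partial A_I|+\tau_-^{2-\frac18}|\partial^2A_I|\lesssim\Lambda\tau_+^{-1}.
\end{equation}
Moreover, there is $A_I^\infty\in L^\infty(\R\times\mathbb S^2)$ such that $rA_I(r+u,r\omega)\to A_I^\infty(u,\omega)$ as $r\to+\infty$, both pointwise and weakly-$*$ in $L^\infty_{\mathrm{loc}}(\R_u,L^2(\mathbb S^2_\omega))$.
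\item There are $f_\infty\in C^0(\R^3_x\times\R^3_v)$ and $\mathscr C\in C^0(\R^3_v,\R^3)$, where $\mathscr C$ is a linear functional of $\int f_\infty(x,\cdot)\dr x$, such that
\[
\forall\,t\geq1,\qquad\sup_{x,v}\big|f\big(t,x+t\hv+\mathscr C(v)\log t,v\big)-f_\infty(x,v)\big|\lesssim\varepsilon\,\ell^{-10}.
\]
\item If \eqref{Exp} also holds with $B\geq B_0$, the right hand side can be replaced by $\varepsilon t^{-3/4}$. The constant $B_0$ depends on $\Lambda$ if $\delta=0$, and only on the system if $\delta=1$.
\end{itemize}
\end{Th}

The weights in \eqref{Hyp}--\eqref{Exp} are weaker than those of \cite[Theorem~1.4]{Big}, and the rate $t^{-3/4}$ improves on the rate $t^{-1/3}$ obtained there. So Theorem~\ref{Th} contains that result, once two slips in its printed hypotheses are corrected.

\begin{Rq}
The statement in \cite{Big} lists only $|\gamma|\leq2$ for the fields. Its proof uses a third derivative, since \cite[Proposition~2.12]{Big} is applied to the commuted fields, and \eqref{decay} is false without it. Indeed, take $f_0=0$, $\partial_tA(0,\cdot)=0$ and $A(0,x)=\varphi(|x|)$ with $\varphi\in C_c^2(]1,2[)$. Then $\partial_tA(t,0)=2\varphi'(t)+t\varphi''(t)$, which is Lipschitz only if $\varphi''$ is. We use third derivatives solely to get $|\partial^2\Ah|\lesssim\Lambda\tau_+^{-1}\tau_-^{-15/8}$ for the free wave $\Ah$ with the same data. One may assume this bound instead, and it is exactly what \eqref{decay} asserts when $f_0=0$.
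\end{Rq}

\begin{Rq}
For $\delta=1$, the displayed hypothesis of \cite{Big} repeats the exponent $\frac12$ of the case $\delta=0$ and does not contain the announced parameter $\kappa$. The abstract of \cite{Big} asks for super-exponential decay, and its Section~1.4.2 and Proposition~3.9 use $\sigma=1+\kappa$. We follow this reading. Only the last item of Theorem~\ref{Th} is affected: we do not claim an algebraic rate for $\delta=1$ and $\sigma=\frac12$, but all the other conclusions hold in that case too.
\end{Rq}

Decreasing $\kappa$ weakens \eqref{Exp}, so we assume from now on that $\kappa\leq\frac18$.

\section{Preparatories}

\subsection{Weight functions}
The distribution function will be bounded by $\cM$, and the fields by $D_1$ and $D_2$, where
\[
\cM=\varepsilon\,\ell^8\,\w^{-8}\jv^{-20},\qquad D_1=\tau_+^{-1}\tau_-^{-15/8},\qquad D_2=\tau_+^{-2}\tau_-^{-7/8}.
\]
Note that $\tau_+^{-23/8}\leq D_2\leq D_1$.

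\begin{Lem}\label{Lemw}
We have $\tau_+\lesssim\w\,\big(1+(t-|x|)_+\big)\leq\w\,\tau_-$ and $\int\w^4\jv^{20}\cM\dr v\lesssim\varepsilon\,\tau_+^{-3+\frac1{16}}$.
\end{Lem}
\begin{proof}
Since $1-|\hv|\geq\frac12\jv^{-2}$ and $|x|\leq t|\hv|+|x-t\hv|$, we have $t\leq2\jv^2(t-|x|+|x-t\hv|)$. The first claim follows. For the second, it suffices to show that $\int\w^{-4}\dr v\lesssim\tau_+^{-3}$. If $t\leq1$ or $|x|\geq2t$, use $\langle x-t\hv\rangle\gtrsim\tau_+$. Otherwise $\tau_+\leq4t$, and we set $y=x-t\hv$, so that $\dr y=t^3\jv^{-5}\dr v$.
\end{proof}

For a kernel $k(y,v)$, define the retarded integral and its boundary term by
\[
\cR[k,g](t,x)=\int_{|y|\leq t}\int k(y,v)\,g(t-|y|,x+y,v)\dr v\dr y,\qquad
\cB[k,g_0](t,x)=\int_{|y|=t}\int k(y,v)\,g_0(x+y,v)\dr v\dr S_y .
\]
For $n\in\{1,2,3\}$, let $m_n(y)=|y|^{-n}$ if $|y|>1$, and $m_n(y)=|y|^{-3}(1-\log|y|)^{-2}$ if $|y|\leq1$. On the unit ball, $m_n$ is integrable and $m_n\gtrsim|y|^{-5/2}$.

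\begin{Lem}\label{Lemcone}
If $|k|\lesssim\jv^{20}m_n(y)$ and $|g|\lesssim\w^2\tau_+^{n-3}\cM$, then $|\cR[k,g]|\lesssim\varepsilon D_{\min(n,2)}$.
\end{Lem}
\begin{proof}
Let $\tau_\pm$ be evaluated at $(t,x)$, and set $z=x+y$ and $\tau=1+t-|y|+|z|$. By Lemma~\ref{Lemw},
\[
|\cR[k,g]|(t,x)\lesssim\varepsilon\int_{|y|\leq t}m_n(y)\,\tau^{n-6+\frac1{16}}\dr y .
\]
The triangle inequality gives $\tau\geq\max(\tau_+-2|y|,\tau_-,|z|)$ and $|z|\leq\tau_+$. Hence the region $|y|\leq\tau_+/4$ contributes $O(\tau_+^{-3+1/16}\log(1+\tau_+))=O(D_2)$ to the integral. The remaining region contributes at most a constant times
\[
\tau_+^{-n}\int_{|z|\leq\tau_+}(\tau_-+|z|)^{n-6+\frac1{16}}\dr z .
\]
This is $O(\tau_+^{-n}\tau_-^{n-3+1/16})$ for $n=1,2$, and $O(\tau_+^{-3+1/16})$ for $n=3$.
\end{proof}

Let $\Ah_I$ be the free wave with the same Cauchy data as $A_I$.

\begin{Lem}\label{Lemdata}
For $j=1,2$, we have $|\partial^j\Ah_I|\lesssim\Lambda\tau_+^{-1}\tau_-^{-1-j}$. Moreover, if $p\in\{1,2\}$, $|k|\lesssim\jv^{12}|y|^{-p}$ and $|g_0|\lesssim\varepsilon\langle x\rangle^{-7}\jv^{-20}$, then $|\cB[k,g_0]|\lesssim\varepsilon D_p$.
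\end{Lem}
\begin{proof}
Both statements follow from
\begin{equation}\label{sphere}
\int_{|y|=t}\langle x+y\rangle^{-n}\dr S_y\lesssim t^2\tau_+^{-2}\tau_-^{2-n},\qquad n\geq3 .
\end{equation}
To prove it, note that $1+|x+y|\geq\max(\tau_+-2t,\tau_-)$ on the sphere. This settles the case $t\leq\tau_+/4$. In the other case, sum over dyadic values of $1+|x+y|$, using that the part of a sphere contained in a ball of radius $\lambda$ has area $O(\lambda^2)$.

The bound on $\cB$ is the case $n=7$. Next, a free wave with data $(\phi_0,\phi_1)$ is given by Kirchhoff's formula
\begin{equation}\label{Kirchhoff}
\phi(t,x)=\frac1{4\pi t^2}\int_{|y|=t}\Big(\phi_0(x+y)+y\cdot\nabla\phi_0(x+y)+t\phi_1(x+y)\Big)\dr S_y .
\end{equation}
For $\phi=\partial^j\Ah_I$, we have $|\phi_0|+\langle x\rangle(|\nabla\phi_0|+|\phi_1|)\lesssim\Lambda\langle x\rangle^{-2-j}$, and we apply \eqref{sphere}.
\end{proof}

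\subsection{Commutators}\label{SubCom}
Let $A=(A_I)$ be any fields with $\partial A\in W^{1,\infty}([0,T]\times\R^3)$. Set $\T_0=\partial_t+\hv\cdot\nabla_x$ and $\T=\T_0+F\cdot\nabla_v$, and let $f$ solve $\T f=0$, $f(0)=f_0$. The flow of $\T$ is locally bi-Lipschitz. So $f$ is locally Lipschitz and, along almost every characteristic,
\[
\T\nabla_xf=-\nabla_xF\cdot\nabla_vf,\qquad\qquad\T\nabla_vf=-H\nabla_xf-\nabla_vF\cdot\nabla_vf .
\]
Hence $g_1=|\nabla_xf|$ and $g_2=\jv|\nabla_vf|$ satisfy
\begin{equation}\label{com}
\T g_1\leq\jv^{-1}|\nabla_xF|\,g_2,\qquad\qquad\T g_2\leq g_1+\big(\jv^{-1}|F|+|\nabla_vF|\big)g_2 .
\end{equation}
The coefficients in \eqref{com} are bounded on $[0,T]$, and so is $\T\log\jv$. Gr\"onwall's lemma therefore gives
\begin{equation}\label{local}
\jv^{60}\big(|f|+|\nabla_{t,x,v}f|\big)\leq C_T\qquad\text{on }[0,T]\times\R^6,
\end{equation}
with $C_T$ controlled by $T$, $\varepsilon$ and $\|\partial A\|_{W^{1,\infty}}$. This justifies the differentiations under the integral sign and the integrations by parts in $v$ below.

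For modified scattering only, we will also use $\Gamma=\nabla_v+tH\nabla_x$, which satisfies
\begin{equation}\label{comGamma}
\T\,\Gamma f=-\nabla_vF\cdot\nabla_vf+t\,(F\cdot\nabla_vH)\nabla_xf-tH\big(\nabla_xF\cdot\nabla_vf\big).
\end{equation}

\subsection{The Glassey--Strauss representation}
We say that $k$ is a \emph{kernel of order $p$} if it is $C^1$ for $y\neq0$ and
\[
\jv|k|+|y||\nabla_yk|+|\nabla_vk|\lesssim\jv^8|y|^{-p}.
\]
Let $\omega=y/|y|$, with the conventions $\omega^0=1$ and $\partial_{y^0}=0$. For a fixed $0\leq\mu\leq3$, set
\[
k^\flat=\frac{\omega^\mu k}{1+\hv\cdot\omega},\qquad k^\sharp=\hv\cdot\nabla_yk^\flat-\partial_{y^\mu}k,\qquad k_J^\nu=\nabla_v\cdot\big(k^\flat\mathsf q_J^\nu\big).
\]
We have $(1+\hv\cdot\omega)^{-1}\leq2\jv^2$, and each derivative $|y|\nabla_y$ or $\nabla_v$ of this factor costs at most a further $\jv^2$. Also, $\mathsf q_J^\nu$, $\mathsf r_I$ and their derivatives are $O(\jv)$. Thus, for a kernel of order $p$,
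\begin{equation}\label{kernels}
|k^\flat|+|y||k^\sharp|+|k_J^\nu|\lesssim\jv^{12}|y|^{-p}.
\end{equation}

\begin{Lem}\label{LemGS}
Let $k$ be a kernel of order $1$, or a kernel of order $2$ vanishing for $|y|\leq\frac12e^{-2\jv^2}$. Suppose that $\jv^{20}(|g|+|\nabla_{t,x,v}g|)$ is bounded, locally uniformly in $(t,x)$. Then
\[
\partial_\mu\cR[k,g]=\cR[k^\sharp,g]+\cR[k^\flat,\T g]+\sum_{J,\nu}\cR\big[k_J^\nu,g\,\partial_\nu A_J\big]+\cB[k^\flat,g(0)].
\]
\end{Lem}
\begin{proof}
All the integrals converge absolutely, and by approximation we may assume that $g$ is smooth. Let $\widetilde g(y)=g(t-|y|,x+y,v)$. Then $\nabla_y\widetilde g=\nabla_xg-\omega\,\partial_tg$, so that
\[
\partial_\mu g=\partial_{y^\mu}\widetilde g+\frac{\omega^\mu}{1+\hv\cdot\omega}\big(\T_0g-\hv\cdot\nabla_y\widetilde g\big).
\]
Insert this in $\cR[k,\partial_\mu g]$ and integrate by parts in $y$. There is no contribution from $y=0$. The terms on $|y|=t$, including the one produced by differentiating the domain when $\mu=0$, have total kernel $\omega^\mu k-(\hv\cdot\omega)k^\flat=k^\flat$. Finally, write $\T_0g=\T g-F\cdot\nabla_vg$ and integrate by parts in $v$.
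\end{proof}

The solution of $\Box\widetilde A_I=\rho_I[f]$ with the prescribed data is $\widetilde A_I=\Ah_I+\cR[k,f]$, where $k=\mathsf r_I/(4\pi|y|)$. We write $\widetilde A=\Phi(A)$, so that the solutions of \eqref{VW} correspond to the fixed points of $\Phi$. For this $k$, let $a=k^\sharp$, $b=k^\flat$ and $c_J^\nu=k_J^\nu$. Since $\T f=0$, Lemma~\ref{LemGS} gives
\begin{equation}\label{GS}
\partial_\mu\widetilde A_I=\partial_\mu\Ah_I+U+E,\qquad U=\cR[a,f],\qquad E=\sum_{J,\nu}\cR\big[c_J^\nu,f\,\partial_\nu A_J\big]+\cB[b,f_0].
\end{equation}
Counting derivatives as above, $|y||b|\lesssim\jv^3$, $|y|^2|a|\lesssim\jv^5$ and $|y||c_J^\nu|\lesssim\jv^6$, and one more derivative costs $\jv^2$. So $b$ and $c_J^\nu$ are kernels of order $1$, and $a$ is a kernel of order $2$, homogeneous of degree $-2$ in $y$.

\section{Asymptotic stability}

In Sections~\ref{SubChar}--\ref{SubField}, we fix fields $A$ such that
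\begin{equation}\label{BA}
\mathcal N(A):=\max_I\Big\|\tau_+\tau_-|\partial A_I|+\tau_+\tau_-^{15/8}|\partial^2A_I|\Big\|_{L^\infty(\R_+\times\R^3)}\leq M,
\end{equation}
and $f$ is the solution of $\T f=0$, $f(0)=f_0$. For a constant $C_0\geq1$ depending only on the system,
\[
\frac{|F|}{\jv}+|\nabla_vF|+|\nabla_v\cdot F|\leq\beta:=\frac{C_0M\jv^{\delta-1}}{\tau_+\tau_-},\qquad\qquad
\tau_+\frac{|\nabla_xF|}{\jv}\leq\alpha:=\frac{C_0M\jv^{\delta-1}}{\tau_-^{15/8}} .
\]
If $\delta=1$, we assume that $M\leq M_0$, where $12C_0M_0=\kappa/(1+\kappa)$. In that case no implicit constant depends on $M$. By Lemma~\ref{Lemw}, for every $v$,
\begin{equation}\label{gain}
|\partial A|+|\partial^2A|\lesssim\w\,\tau_+^{-2}.
\end{equation}

\subsection{Estimates on the characteristics}\label{SubChar}
Fix $(t,x,v)$, and let $(X,V)(s)$, $0\leq s\leq t$, be the characteristic which reaches $(x,v)$ at time $t$. Functions on phase space are evaluated along it. Let $P$ and $P_-$ be the maximum and the minimum of $\langle V\rangle$ on $[0,t]$, and set
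\[
L=2P^2,\qquad\qquad Z=\langle X(0)\rangle P^4 .
\]
The function $u=s-|X|$ satisfies $\dot u\geq1-|\widehat V|\geq1/L$. If $s_*$ minimises $|u|$ on $[0,t]$, we therefore have
\begin{equation}\label{cross}
\tau_-\geq1+|s-s_*|/L .
\end{equation}

\begin{Pro}\label{ProChar}
We have $P\lesssim P_-^{1+\delta\kappa}$, $\exp\int_0^t\beta\dr s\lesssim P$, and $\w\lesssim Z\ell$ on $[0,t]$.
\end{Pro}
\begin{proof}
Let $\psi(s)=(1+s)^{-1}(1+s/L)^{-1}$. By \eqref{cross}, $\tau_+^{-1}\tau_-^{-1}\leq\psi(\min(s,|s-s_*|))$, whence
\[
\int_0^t\frac{\dr s}{\tau_+\tau_-}\leq3\int_0^\infty\psi\dr s\leq6\log(2P^2).
\]
Recall that $|\dot V|\leq\langle V\rangle\beta$. If $\delta=0$, we get $P-P_-\leq6C_0M\log(2P^2)\leq P/2+C[M]$. So $P\lesssim P_-$, and then $\int_0^t\beta\lesssim P^{-1}\log(2P^2)\lesssim1$. If $\delta=1$, we get
\[
P/P_-\leq\exp\int_0^t\beta\dr s\leq(2P^2)^{6C_0M}\lesssim P^{\frac\kappa{1+\kappa}} .
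\]
This proves the first two claims. Finally, $|\frac{\mathrm d}{\mathrm ds}(X-s\widehat V)|=s|HF|\lesssim\tau_-^{-1}$. By \eqref{cross}, it follows that $|X-s\widehat V|\lesssim|X(0)|+L\log(1+s)$.
\end{proof}

\subsection{Pointwise estimates for $f$ and its first derivatives}
Along the characteristic, let $N=\max\big(g_1,g_2/(1+s)\big)$.

\begin{Lem}\label{LemODE}
On $[0,t]$, we have $N\lesssim N(0)\,P\exp\big(C\sqrt M\,P^{\frac{1+\delta}2}\big)$, where $C\lesssim1$.
\end{Lem}
\begin{proof}
By \eqref{com}, $\dot g_1\leq\alpha g_2/(1+s)$ and $\dot g_2\leq g_1+\beta g_2$. For a constant $\theta\geq1$, let $N_\theta=\max\big(g_1,\theta g_2/(1+s)\big)$. Differentiating whichever term attains the maximum, we find
\[
\dot N_\theta\leq\Big(\frac\alpha\theta+\frac{\theta-1}{1+s}+\beta\Big)N_\theta,\qquad\qquad N\leq N_\theta\leq\theta N .
\]
Let $I_j=\{s\in[0,t]:2^j\leq1+s\leq2^{j+1}\}$ and $\alpha_j=\int_{I_j}\alpha\dr s$. The choice $\theta=1+\sqrt{\alpha_j}$ shows that, on $I_j$, the function $N$ grows at most by the factor $\exp\big(3\sqrt{\alpha_j}+\int_{I_j}\beta\big)$.

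It remains to sum the $\sqrt{\alpha_j}$. By \eqref{cross} and Proposition~\ref{ProChar}, $\alpha\lesssim MP^{\delta-1}(1+|s-s_*|/L)^{-15/8}$. So $\alpha_j\lesssim MP^{\delta-1}L$ for every $j$. For all but at most three values of $j$, we have $|s-s_*|\geq2^{j-1}$ on $I_j$, and then
\[
\alpha_j\lesssim MP^{\delta-1}\,2^j\,(1+2^j/L)^{-15/8}.
\]
Summing separately over $2^j\leq L$ and $2^j>L$ gives $\sum_j\sqrt{\alpha_j}\lesssim(MP^{\delta-1}L)^{1/2}\lesssim\sqrt M\,P^{\frac{1+\delta}2}$.
\end{proof}

\begin{Pro}\label{Prof}
With $\cG=e^{\jv^2}$, we have
\[
|f|\lesssim\min\big(\cM,\varepsilon\jv^{-20}\big),\qquad\iint\jv^2|f|\dr x\dr v\lesssim\varepsilon,\qquad|\nabla_xf|\lesssim\cG\cM,\qquad|\Gamma f|\lesssim(1+t)^{\frac18}\w^2\cG\cM .
\]
There is a constant $B_1\lesssim1$ such that, if \eqref{Exp} holds with $B\sqrt\Lambda\geq B_1\sqrt M$, one can take $\cG=1$.
\end{Pro}
\begin{proof}
Since $\kappa\leq\frac18$, Proposition~\ref{ProChar} gives $P^{56}\lesssim\langle V(0)\rangle^{63}$. By \eqref{Hyp},
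\[
|f(t,x,v)|+N(0)\lesssim\varepsilon\langle X(0)\rangle^{-8}\langle V(0)\rangle^{-63}\lesssim\varepsilon Z^{-8}P^{-24}.
\]
As $Z^{-1}\lesssim\ell/\w$, the first estimate follows. For the second, change variables to $(X(0),V(0))$. The Jacobian of the flow is $\exp\int_0^t\nabla_v\cdot F\dr s\lesssim P$, and $\jv^2P\lesssim\langle V(0)\rangle^4$.

The exponential in Lemma~\ref{LemODE} is $O(e^{\jv^2})$, because $P\lesssim\jv^{9/8}$. Under \eqref{Exp}, it is instead absorbed by $N(0)$, because $P^{(1+\delta)/2}\lesssim\langle V(0)\rangle^\sigma$. In both cases,
\[
N\lesssim\varepsilon\,\cG(v)Z^{-8}P^{-20}\qquad\text{on }[0,t],
\]
which gives the third estimate. Finally, \eqref{comGamma} and Lemma~\ref{Lemw} yield
\[
|\T\,\Gamma f|\lesssim\big(\tau_-^{-1}+\tau_+\tau_-^{-15/8}\big)N\lesssim\w^2\tau_+^{-7/8}N\lesssim Z^2\ell^2(1+s)^{-7/8}N .
\]
Integrate over $[0,t]$, and use $|\Gamma f|(0)\leq N(0)$ and $Z^{-6}\lesssim\ell^6\w^{-6}$.
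\end{proof}

\subsection{Estimates for the scalar fields}\label{SubField}
Here we only use the bounds $|f|\lesssim\cM$ and $|\nabla_xf|\lesssim e^{\jv^2}\cM$. The next lemma is the core of the proof.

\begin{Lem}\label{LemKey}
Let $k$ be a kernel of order $p$. Then $|\nabla_x\cR[k,\phi f]|\lesssim\varepsilon D_p$ in each of the following cases:
\[
p=2,\quad\phi=1;\qquad\qquad p=2,\quad\phi=x^j-t\hv^j;\qquad\qquad p=1,\quad\phi=\partial_\nu A_J .
\]
\end{Lem}
\begin{proof}
We have $|\T(x-t\hv)|=t|HF|\lesssim\tau_-^{-1}$. So, by Lemma~\ref{Lemw} and \eqref{gain}, in all three cases
\begin{equation}\label{phi}
|\phi|+|\nabla_x\phi|\lesssim\w\,\tau_+^{p-2},\qquad\qquad|\T\phi|+|\phi||\partial A|\lesssim\w^2\tau_+^{p-3}.
\end{equation}
Let $\chi_0$ be a smooth function supported in the unit ball and equal to $1$ for $|y|\leq\frac12$. Set $\chi=\chi_0(e^{2\jv^2}y)$, and split $k=\chi k+(1-\chi)k$.

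\emph{Near part.} We write $\nabla_x\cR[\chi k,\phi f]=\cR[\chi k,\nabla_x(\phi f)]$. On the support of $\chi$, we have $|y|\leq1$ and $e^{\jv^2}\leq|y|^{-1/2}$. Hence
\[
e^{\jv^2}|\chi k|\lesssim\jv^8m_{p+1}(y),\qquad\qquad e^{-\jv^2}|\nabla_x(\phi f)|\lesssim\w\,\tau_+^{p-2}\cM,
\]
and Lemma~\ref{Lemcone} applies with $n=p+1$.

\emph{Far part.} Since $|y||\nabla_y\chi|\lesssim1$ and $|\nabla_v\chi|\lesssim\jv$, the kernel $\bar k=(1-\chi)k$ still has order $p$. It vanishes for $|y|\leq\frac12e^{-2\jv^2}$. Apply Lemma~\ref{LemGS} with $g=\phi f$, for which $\T g=(\T\phi)f$:
\[
\partial_{i}\cR[\bar k,\phi f]=\cR[\bar k^\sharp,\phi f]+\cR[\bar k^\flat,(\T\phi)f]+\sum_{J,\nu}\cR\big[\bar k_J^\nu,\phi f\,\partial_\nu A_J\big]+\cB[\bar k^\flat,\phi(0)f_0].
\]
On the support of $\bar k$, we have $1-\log|y|\leq4\jv^2$. So \eqref{kernels} gives
\[
|\bar k^\sharp|\lesssim\jv^{16}m_{p+1}(y),\qquad\qquad|\bar k^\flat|+|\bar k_J^\nu|\lesssim\jv^{12}m_p(y).
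\]
By \eqref{phi}, Lemma~\ref{Lemcone} bounds the first term with $n=p+1$, and the next two with $n=p$. Lemma~\ref{Lemdata} bounds the last one. Since $D_2\leq D_1$, every term is $O(\varepsilon D_p)$.
\end{proof}

\begin{Pro}\label{ProField}
The terms in \eqref{GS} satisfy
\[
|E|+|\nabla_xE|\lesssim\varepsilon D_1,\qquad\quad|\nabla_xU|+|(S+2)U|\lesssim\varepsilon D_2,\qquad\quad|U|\lesssim\varepsilon\,\tau_+^{-3/2}\tau_-^{-1/2}.
\]
Consequently, $\mathcal N(\Phi(A)-\Ah)\leq C_*\varepsilon$, where $C_*\lesssim1$.
\end{Pro}
\begin{proof}
The bound on $E$ follows from \eqref{gain}, Lemma~\ref{Lemcone} with $n=1$, and Lemma~\ref{Lemdata}. The bounds on $\nabla_xE$ and $\nabla_xU$ follow from Lemma~\ref{LemKey}, together with Lemma~\ref{Lemdata} for $\nabla_x\cB[b,f_0]=\cB[b,\nabla_xf_0]$.

Since $a$ is homogeneous of degree $-2$, we have $\lambda^2U(\lambda t,\lambda x)=\cR[a,\lambda^3f(\lambda\,\cdot,\lambda\,\cdot,\cdot)](t,x)$. Differentiating at $\lambda=1$ gives $(S+2)U=\cR[a,(S+3)f]$. By \eqref{scaling} and an integration by parts in $v$,
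\[
(S+2)U=\sum_j\partial_j\cR\big[a,(x^j-t\hv^j)f\big]+\sum_{J,\nu}\cR\big[\nabla_v\cdot(a\,\mathsf q_J^\nu),\,tf\,\partial_\nu A_J\big].
\]
The first sum is $O(\varepsilon D_2)$ by Lemma~\ref{LemKey}. So is the second, by \eqref{gain} and Lemma~\ref{Lemcone} with $n=2$.

By \eqref{local}, $U$ is locally Lipschitz. We may thus integrate $\frac{\mathrm d}{\mathrm d\lambda}\big[\lambda^2U(\lambda t,\lambda x)\big]=\lambda\,[(S+2)U](\lambda t,\lambda x)$ along almost every ray, and extend the resulting bound to every ray by continuity. With $u=t-|x|$, we have $D_2(\lambda t,\lambda x)\leq(\lambda\tau_+)^{-3/2}(1+\lambda|u|)^{-11/8}$ for $0<\lambda\leq1$. Therefore
\[
|U(t,x)|\lesssim\varepsilon\,\tau_+^{-3/2}\int_0^1\lambda^{-1/2}(1+\lambda|u|)^{-11/8}\dr\lambda\lesssim\varepsilon\,\tau_+^{-3/2}\tau_-^{-1/2}.
\]
These estimates control $\partial(\widetilde A-\Ah)$ and $\nabla_x\partial(\widetilde A-\Ah)$ as required by \eqref{BA}. The remaining derivative is $\partial_t^2(\widetilde A_I-\Ah_I)=\Delta(\widetilde A_I-\Ah_I)+\rho_I[f]$, and $|\rho_I[f]|\lesssim\varepsilon D_1$ by Lemma~\ref{Lemw}.
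\end{proof}

\subsection{Construction of the solution}
By Lemma~\ref{Lemdata}, $\mathcal N(\Ah)\leq C_1\Lambda$ for an absolute constant $C_1$. We choose the parameters as follows.
\begin{itemize}
\item If $\delta=0$, take $M=2C_1\Lambda$ and $\varepsilon_0=C_1\Lambda/C_*[M]$.
\item If $\delta=1$, then $C_*$ does not depend on $M\leq M_0$. Take $M=(C_1+C_*)\Lambda$ and $\Lambda_0=M_0/(C_1+C_*)$, and recall that $\varepsilon\leq\Lambda$.
\end{itemize}
In both cases, let $B_0=B_1\sqrt{M/\Lambda}$. By Proposition~\ref{ProField}, $\Phi$ preserves the set $\mathcal X$ of fields which have the prescribed Cauchy data and satisfy \eqref{BA}.

Now let $A$ and $A'$ be any two fields as in Section~\ref{SubCom}, and set $d(t)=\|\partial(A-A')(t)\|_{L^\infty}$. We have $\T(f-f')=(F'-F)\cdot\nabla_vf'$. So \eqref{local} gives $\jv^{20}|f-f'|(t)\leq C_T\int_0^td(s)\dr s$. In \eqref{GS}, the terms determined by the data are the same for $A$ and $A'$. Using polar coordinates in $y$ for the other terms, we obtain
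\begin{equation}\label{Picard}
\big\|\partial\big(\Phi(A)-\Phi(A')\big)(t)\big\|_{L^\infty}\leq C_T\int_0^td(s)\dr s,\qquad0\leq t\leq T .
\end{equation}
The constant is uniform on $\mathcal X$. Hence the gradients of the iterates $\Phi^n(\Ah)$ converge uniformly on each $[0,T]\times\R^3$. The limit $A$ belongs to $\mathcal X$ and, by \eqref{Picard}, it is a fixed point of $\Phi$. This is a global solution. Uniqueness on any time interval follows from \eqref{Picard} and Gr\"onwall's lemma.

The bounds on $\partial A$ and $\partial^2A$ in \eqref{decay} are contained in \eqref{BA}. To bound $A$, we use Proposition~\ref{ProField} once more:
\[
|\partial A|\lesssim\Lambda\big(\tau_+^{-1}\tau_-^{-15/8}+\tau_+^{-3/2}\tau_-^{-1/2}\big).
\]
Integrate this along the incoming radial null ray from the initial slice to $(t,x)$. On this ray, $\tau_+$ is constant and $t-|x|$ stays in $[-\tau_+,\tau_+]$. We get $|A|\lesssim\Lambda\tau_+^{-1}$, which completes the proof of \eqref{decay}.

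\section{Modified scattering dynamics}

From now on, $(f,A)$ is the solution constructed above.

\subsection{Modified scattering for the distribution function}
We first determine the asymptotic force.

\begin{Lem}\label{LemLimit}
There are continuous functions $\mathbb A_I^\mu(v)=O(\jv^2)$ such that, for all $t\geq1$ and all $(x,v)$,
\[
\big|t^2\partial_\mu A_I(t,x)-\mathbb A_I^\mu(v)\big|\lesssim\w^3(t,x,v)\,t^{-7/8}.
\]
\end{Lem}
\begin{proof}
Lemma~\ref{Lemw} gives $D_2\leq D_1\lesssim\w^2t^{-23/8}$. Consider first $x=t\hv$, where $\w=\jv^2$. By Proposition~\ref{ProField},
\[
\Big|\frac{\mathrm d}{\mathrm dt}\big[t^2U(t,t\hv)\big]\Big|=t\,|(S+2)U|(t,t\hv)\lesssim\jv^4t^{-15/8}.
\]
So $t^2U(t,t\hv)$ converges to a continuous limit $\mathbb A_I^\mu(v)$, with error $O(\jv^4t^{-7/8})$. The other terms in \eqref{GS} are $O(D_1)$, which proves the estimate for $x=t\hv$. The bound on $\mathbb A_I^\mu$ follows from \eqref{gain}.

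For general $x$, integrate $|\partial^2A|\lesssim D_1$ along the segment from $t\hv$ to $x$. Its length is at most $\w(t,x,v)$, and on it $\w(t,\cdot,v)\leq\w(t,x,v)$.
\end{proof}

Define
\begin{equation}\label{defC}
\mathscr C(v)=-H(v)\sum_{I,\mu}\mathsf q_I^\mu(v)\,\mathbb A_I^\mu(v),\qquad\qquad h(t,x,v)=f\big(t,x+t\hv+\mathscr C(v)\log t,v\big).
\end{equation}
Since $|H\mathsf q_I^\mu|\lesssim1$, we have $|\mathscr C|\lesssim\jv^2$ and $|t^2HF+\mathscr C|\lesssim\w^3t^{-7/8}$. Using $\nabla_v=\Gamma-tH\nabla_x$, we find
\[
\partial_th=-F\cdot\Gamma f+t^{-1}\big(t^2HF+\mathscr C\big)\cdot\nabla_xf ,
\]
where the right hand side is evaluated at $(t,x+t\hv+\mathscr C(v)\log t,v)$. At this point, $\langle x\rangle\lesssim\ell\,\w$. Thus \eqref{gain} and Proposition~\ref{Prof} give
\[
|\partial_th|\lesssim t^{-15/8}\jv\,\w^3\cG\cM\lesssim\varepsilon\,\cG\,\langle x\rangle^{-5}\ell^{13}t^{-15/8}.
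\]
Therefore $h(t)$ converges locally uniformly to a continuous function $f_\infty$, and
\begin{equation}\label{rate}
|h(t,x,v)-f_\infty(x,v)|\lesssim\varepsilon\,\cG(v)\,\langle x\rangle^{-5}t^{-3/4},\qquad t\geq1 .
\end{equation}
Under \eqref{Exp}, we have $\cG=1$, and this is the algebraic rate in Theorem~\ref{Th}. In general, use \eqref{rate} when $\jv^2\leq\frac12\log t$, and $|h|+|f_\infty|\lesssim\varepsilon\jv^{-20}$ otherwise. This gives the bound $\varepsilon\,\ell^{-10}$.

It remains to express $\mathscr C$ in terms of $\mathbf Q(v)=\int f_\infty(x,v)\dr x$. By \eqref{rate} and the bound on $\iint\jv^2|f|$, we have $\jv h(t)\to\jv f_\infty$ in $L^1(\R^6)$. Let $\rho_I^\lambda(t,x)=\lambda^3\rho_I[f](\lambda t,\lambda x)$. For a test function $\varphi$ and a fixed $t>0$, as $\lambda\to+\infty$,
\[
\int\rho_I^\lambda\varphi\dr x=\iint\mathsf r_I(v)\,h(\lambda t,x,v)\,\varphi\Big(t,\,t\hv+\frac{x+\mathscr C(v)\log(\lambda t)}\lambda\Big)\dr x\dr v\longrightarrow\int\mathsf r_I(v)\mathbf Q(v)\,\varphi(t,t\hv)\dr v .
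\]
The left hand side is bounded uniformly in $t$ and $\lambda$. Hence, as distributions supported in $\{t\geq0\}$,
\[
\rho_I^\lambda\longrightarrow\rho_I^\infty:=\mathbf 1_{t>0}\int\mathsf r_I(v)\mathbf Q(v)\,\delta_{x=t\hv}\dr v .
\]
Convolution with the retarded fundamental solution, denoted by $\Box^{-1}$, is continuous on such distributions. So
\[
\lambda^2\big[\partial_\mu(A_I-\Ah_I)\big](\lambda t,\lambda x)=\partial_\mu\Box^{-1}\rho_I^\lambda\longrightarrow\partial_\mu\Box^{-1}\rho_I^\infty .
\]
By Lemmas~\ref{Lemdata} and \ref{LemLimit}, the left hand side also converges, locally uniformly in $\{|x|<t\}$, to the function $(t,t\hv)\mapsto t^{-2}\mathbb A_I^\mu(v)$. We conclude that
\[
\mathbb A_I^\mu(v)=\big[\partial_\mu\Box^{-1}\rho_I^\infty\big](1,\hv).
\]
Together with \eqref{defC}, this shows that $\mathscr C$ is a linear functional of $\mathbf Q$.

\subsection{Linear scattering for the scalar fields}
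We use the classical computation of the radiation field \cite{Fr}. Fix $(u,\omega)$, set $(t,x)=(r+u,r\omega)$, and let $r\to+\infty$. We have
\[
r\big(A_I-\Ah_I\big)(t,x)=\frac1{4\pi}\int_{|z-x|\leq t}\frac r{|z-x|}\,\rho_I[f](s,z)\dr z,\qquad s=t-|z-x| .
\]
On the domain of integration, $s-|z|\leq u$. Both parts of Lemma~\ref{Lemw} then give $|\rho_I[f](s,z)|\lesssim\varepsilon\langle u\rangle\langle z\rangle^{-7/2}$. The region $|z-x|\leq r/2$ therefore contributes $O(\langle u\rangle r^{-1/2})$. In the remaining region, dominated convergence applies, since $\rho_I[f]$ is continuous and $s\to u+\omega\cdot z$ for each $z$.

For $\Ah_I$, we use \eqref{Kirchhoff} with the data $(\phi_0,\phi_1)$ of $A_I$, and the area bound from the proof of Lemma~\ref{Lemdata}. The term in $\phi_0$ contributes $O(r^{-1}\log r)$ to $r\Ah_I$. The other two integrands are continuous and $O(\langle z\rangle^{-3})$, so the region $|z|\geq\lambda$ contributes $O(\lambda^{-1})$, uniformly in $r$. On bounded sets, the spheres $|z-x|=t$ converge smoothly to the plane $\omega\cdot z=-u$, and $(z-x)/t\to-\omega$. Altogether, $rA_I(r+u,r\omega)$ converges to
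\[
A_I^\infty(u,\omega)=\frac1{4\pi}\int_{\omega\cdot z=-u}\big(\phi_1-\omega\cdot\nabla\phi_0\big)\dr S_z+\frac1{4\pi}\int_{\omega\cdot z>-u}\rho_I[f](u+\omega\cdot z,z)\dr z .
\]
By \eqref{decay}, $|rA_I|\lesssim\Lambda$. So $A_I^\infty$ is bounded, and dominated convergence gives the weak-$*$ convergence. The proof of Theorem~\ref{Th} is complete.

\end{document}
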